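\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{question}{\textbf{Question}}
\newtheorem{remark}{\textbf{Remark}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\overline{\mathbb{Q}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}

\begin{document}

\title[A SHORT PROOF OF A THEOREM OF MARQUES AND MOREIRA]{A SHORT PROOF OF A THEOREM OF MARQUES AND MOREIRA ON A QUESTION OF K. MAHLER}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1976, K. Mahler asked for a transcendental entire function with rational coefficients whose value at a point is algebraic exactly when the point is. Marques and Moreira constructed such functions, and later replaced the algebraic numbers by a general pair of countable dense subsets of $\C$. In this note we give a short proof of the general theorem, which neither counts preimages nor follows them through the construction. We also correct its statement in one degenerate case.
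\end{abstract}

\maketitle

\section{Introduction}

An entire function is \textit{transcendental} if it is not algebraic over $\C(z)$. Algebraic functions grow at most polynomially, so by Liouville's theorem this just means that the function is not a polynomial.

The values of such functions on a countable set can be chosen with great freedom. In 1895, St\"ackel \cite{St} showed that any countable subset of $\C$ can be sent into any dense one by a transcendental entire function. For countable dense sets $X,Y\subseteq\C$, Maurer \cite{Mau} obtained $f(X)=Y$ in 1967, and Barth and Schneider \cite{BS} obtained both $f(X)=Y$ and $f^{-1}(Y)=X$ in 1972. In 1976, Mahler \cite[p.~53]{Mah} posed a problem in which the Taylor coefficients at the origin are restricted as well.

\begin{question}
Is there a transcendental entire function $f\in\Q[[z]]$ for which $f(\QQ)\subseteq\QQ$ and $f^{-1}(\QQ)\subseteq\QQ$?
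\end{question}

Marques and Moreira showed in \cite{MM1} that there is, and in \cite[Theorem~1]{MM2} they extended the answer to other pairs of sets. Our purpose is to give a simple proof of that extension, which we state as follows.

\begin{theorem}\label{main}
Let $X$ and $Y$ be countable dense subsets of $\C$, each invariant under complex conjugation. Assume that $X\cap\R$ and $Y\cap\R$ are both dense in $\R$ or both empty, and that $Y\cap\Q\neq\emptyset$ if $0\in X$. Then uncountably many transcendental entire functions $f\in\Q[[z]]$ satisfy $f(X)=Y$, $f'(\alpha)\neq0$ for every $\alpha\in X$, and
\[
f^{-1}(Y)=
\begin{cases}
X\cup\{0\}&\text{if $0\notin X$ and $\Q\subseteq Y$,}\\
X&\text{otherwise.}
\end{cases}
\]
\end{theorem}

The hypotheses are exactly those of \cite{MM2}, where $f^{-1}(Y)=X$ is asserted in all cases. However, the exception is unavoidable: if $\Q\subseteq Y$, then every entire $f\in\Q[[z]]$ has $0\in f^{-1}(Y)$. It occurs, for instance, when $X=\QQ\setminus\{0\}$ and $Y=\QQ$.

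We now explain where the simplification lies. At each stage, the proof in \cite{MM2} moves all the preimages of a finite part of $Y$ into $X$, and then protects them. To do so it makes these preimages simple, finds a circle avoiding them, moves them by the implicit and inverse function theorems, and restricts all later perturbations, through Rouch\'e's theorem, so that no new preimage enters the circle. The later constructions of Alves \cite{Al} and Nadi \cite{Na}, for related problems, also keep exact control of preimages on growing compact sets. We need none of this. For each $\beta\in Y$ and each rational disc $U$, we ask infinitely often whether the current polynomial takes the value $\beta$ in $U$. If it does, we fix that value at \emph{one} point of $X\cap U$, by an explicit formula, and ignore all other preimages. This suffices because every solution of $f(z)=\beta$ is the only solution in some rational disc. The remaining requirements (values in $Y$, nonzero derivatives, rational coefficients and transcendence) are all met by one other kind of step.

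That other step is the interpolation with repeated nodes of Huang, Marques and Mereb \cite{HMM}, which develops St\"ackel's method. Alternating between images and preimages is the classical back-and-forth argument, used for analytic functions by Franklin \cite{Fr}. From \cite{MM2} we keep the idea of moving a preimage into $X$ by a perturbation with a real linear factor. A local surjectivity property similar to \eqref{local} below appears, for functions of real variables, in work of Burke \cite{Bu}.

\begin{remark}
For arbitrary countable dense sets $X,Y\subseteq\C$, the proof below works with $K_x=\C$, $m_x=z-x$ and $L_{x,u}=u$ for all $x$, and with any $r\in\C$ such that $r\in Y$ if and only if $0\in X$. One simply omits every mention of real points and conjugation. This gives the theorem of \cite{BS}, together with the refinements in \cite[Remark~1]{MM2}: $f'$ has no zero in $X$, and all Taylor coefficients lie in $\Q(i)$ provided that $r$ does.
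\end{remark}

\section{The proof}

We shall use Hurwitz's theorem \cite[Chapter~VII]{Co} in the following form: \textit{if entire functions $f_n$ converge locally uniformly to a nonconstant function $f$, the set $U$ is open and $\beta\in f(U)$, then $\beta\in f_n(U)$ for all large $n$.}

Fix $r\in\Q$, taking $r\in Y$ if $0\in X$, and $r\notin Y$ if $0\notin X$ and $\Q\not\subseteq Y$. Put $A=X\cup\{0\}$. The formula for $f^{-1}(Y)$ will follow once we have $f(0)=r$, $f(X)=Y$ and $f^{-1}(Y)\subseteq A$. Put also
\[
E_0=Y,\qquad E_k=\Q(i)\setminus\{0\}\quad(k\geq1).
\]

For $x\in\C$, define a field $K_x$ and polynomials $m_x$ and $L_{x,u}$, where $u\in K_x$, by
\[
\begin{array}{llll}
K_x=\R,& m_x=z-x,& L_{x,u}=u&\text{if }x\in\R,\\[4pt]
K_x=\C,& m_x=(z-x)(z-\overline{x}),& L_{x,u}=\re u+\dfrac{\im u}{\im x}\,(z-\re x)&\text{if }x\notin\R.
\end{array}
\]
Both polynomials have real coefficients, and $L_{x,u}(x)=u$.

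Starting from $f_0=r$ and $P_0=z$, we shall construct polynomials $f_n,P_n\in\R[z]$. At step $n\geq0$ we either \textit{pass}, leaving both polynomials unchanged, or choose $x\in A$ and $u\in K_x$ and set
\[
f_{n+1}=f_n+L_{x,u}P_n,\qquad P_{n+1}=m_xP_n.
\]
Thus all zeros of $P_n$ lie in $A$. The pair $(x,u)$ must satisfy two conditions:
\begin{itemize}
\item[(i)] $|L_{x,u}(z)P_n(z)|\leq 2^{-n}$ for $|z|\leq n$;
\item[(ii)] $f_{n+1}^{(k)}(x)\in E_k$, where $k\geq0$ is the order of vanishing of $P_n$ at $x$.
\end{itemize}

Whatever choices are made, (i) shows that $f_n$ converges locally uniformly, with all its derivatives, to an entire function $f$ with real coefficients. Since $P_n$ divides $f_j-f_n$ for all $j\geq n$, we have
\begin{equation}\label{frozen}
f^{(k)}(\alpha)=f_n^{(k)}(\alpha)\quad\text{whenever }(z-\alpha)^{k+1}\text{ divides }P_n.
\end{equation}
In particular, $f(0)=r$.

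To specify the choices, let $\mathcal U$ consist of the set $\C\setminus\{0\}$ and all open discs contained in it with centre in $\Q(i)$ and rational radius. A \textit{task} is either a point $\alpha\in A$ or a pair $(\beta,U)\in Y\times\mathcal U$. There are countably many tasks, so we can assign one to each step in such a way that every task occurs infinitely often.

\medskip
\textit{Suppose that the task of step $n$ is a point $\alpha$.} Take $x=\alpha$, and let $k$ be the order of vanishing of $P_n$ at $\alpha$. By Leibniz's rule,
\[
f_{n+1}^{(k)}(\alpha)=f_n^{(k)}(\alpha)+uP_n^{(k)}(\alpha).
\]
As a function of $u$, this is an affine bijection of $K_\alpha$, since $f_n$ and $P_n$ are real and $P_n^{(k)}(\alpha)\neq0$. Moreover, $E_k\cap K_\alpha$ is dense in $K_\alpha$. This is clear unless $k=0$ and $\alpha$ is real. In that case $\alpha\neq0$ because $P_n(0)=0$, so $\alpha\in X\cap\R$, and $Y\cap\R$ is dense in $\R$ by hypothesis. Since (i) holds for all small $u$, infinitely many $u\in K_\alpha$ satisfy both (i) and (ii). Choose any of them.

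\medskip
\textit{Suppose that the task of step $n$ is a pair $(\beta,U)$.} We shall ensure that
\begin{equation}\label{local}
\beta\in f_n(U)\quad\Longrightarrow\quad\beta\in f(X\cap U).
\end{equation}
If $\beta\notin f_n(U)$, we pass. Otherwise, pick $w\in U$ with $f_n(w)=\beta$. If $P_n(w)=0$, we also pass, for then $w\in A\setminus\{0\}\subseteq X$, and $f(w)=\beta$ by \eqref{frozen}.

If $P_n(w)\neq0$, let $x$ tend to $w$ through $X$. When $w$ is real we also keep $x$ real; this is possible because then $\beta=f_n(w)\in Y\cap\R$, so that $X\cap\R$ is dense in $\R$. The number
\[
u=\frac{\beta-f_n(x)}{P_n(x)}
\]
belongs to $K_x$ and tends to $0$. The coefficients of $L_{x,u}$ tend to $0$ too, since either $x$ stays real or $\im x\to\im w\neq0$. Hence we can choose $x\in X\cap U$ such that $P_n(x)\neq0$ and (i) holds. Then $f_{n+1}(x)=\beta$, which gives (ii) with $k=0$. As $P_{n+1}(x)=0$, \eqref{frozen} yields $f(x)=\beta$, and \eqref{local} holds.

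\medskip
This completes the construction, and it remains to check the properties of $f$. First,
\begin{equation}\label{values}
f^{(k)}(\alpha)\in E_k\quad\text{for all $\alpha\in A$ and $k\geq0$ with }(\alpha,k)\neq(0,0).
\end{equation}
Indeed, the order of $P_n$ at $\alpha$ is initially at most $k$, grows by at most one at each step, and is unbounded because the task $\alpha$ occurs infinitely often. At the step $n$ where it goes from $k$ to $k+1$, the chosen point $x$ is $\alpha$ or $\overline\alpha$, and the real polynomial $P_n$ has order $k$ at both. By (ii) and \eqref{frozen}, $f^{(k)}(x)\in E_k$. This gives \eqref{values}, since $f$ has real coefficients and $E_k$ is invariant under conjugation.

By \eqref{values}, $f(X)\subseteq Y$ and $f'$ has no zero in $X$ (recall that $f(0)=r\in Y$ if $0\in X$). Also, for every $k\geq1$ the real number $f^{(k)}(0)$ is a nonzero rational. So $f\in\Q[[z]]$, and $f$ is transcendental because it is not a polynomial.

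Next, let $\beta\in Y$. For large $n$ we have $z^3\mid P_n$, so the coefficients of $z$ and $z^2$ in $f_n-\beta$ are nonzero, by \eqref{frozen} and \eqref{values}. This polynomial therefore has a nonzero root. Applying \eqref{local} at a late step with task $(\beta,\C\setminus\{0\})$, we get $\beta\in f(X)$. Thus $f(X)=Y$.

Now let $w\neq0$ and suppose that $\beta=f(w)\in Y$. The zeros of $f-\beta$ are isolated, so some $U\in\mathcal U$ contains $w$ and no other such zero. By Hurwitz's theorem, $\beta\in f_n(U)$ for all large $n$, in particular at some step with task $(\beta,U)$. By \eqref{local}, $f-\beta$ has a zero in $X\cap U$, and this zero can only be $w$. Hence $w\in X$, which proves $f^{-1}(Y)\subseteq A$.

Finally, each of the infinitely many steps whose task is a point $\alpha$ offers at least two choices of $u$, whatever was done before. By \eqref{frozen}, these choices lead to different values of the same derivative $f^{(k)}(\alpha)$, whatever is done afterwards. The branches of the resulting infinite binary tree give $2^{\aleph_0}$ distinct functions $f$.
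\qed

\end{document}
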